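\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\HL}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{\Big|\!\Big|\!\Big|\,#1\,\Big|\!\Big|\!\Big|}

\begin{document}

\title[Invariance principle at almost every frequency]{The quenched invariance principle holds at almost every frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the conditionally centered Fourier sums of every square integrable, stationary and ergodic process satisfy the quenched weak invariance principle and the law of the iterated logarithm at almost every fixed frequency. No rate of dependence is assumed. Without the centering, both conclusions can fail for regular processes, even under the stationary law. For the invariance principle we determine the exact projective condition that allows one to remove the centering.
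\end{abstract}

\maketitle

\section{Introduction and results}

Throughout, $\mu$ is a Borel probability on a Polish space $X$, and $\theta$ is an ergodic automorphism of $(X,\mu)$. We write $Uh=h\circ\theta$. Fix a $\sigma$-algebra $\F_0$ of Borel sets with $\F_0\subset\theta^{-1}\F_0$, and put
$$
\F_n=\theta^{-n}\F_0,\qquad \F_{-\infty}=\bigcap_n\F_n,\qquad \E_n=\E(\cdot\,|\F_n),\qquad P_n=\E_n-\E_{n-1}.
$$
The conditional measures of $\mu$ given $\F_0$ are denoted by $\mu_x$. A limit theorem is \emph{quenched} if it holds under $\mu_x$ for $\mu$-almost every $x$.

Consider a real $\F_0$-measurable function $f\in L^2(\mu)$, and set $f_l=P_0U^lf$ for $l\ge0$. Cuny and Voln\'y \cite{CV} proved that the conditionally centered partial sums of $(U^kf)$ satisfy the quenched weak invariance principle (WIP) under the condition of Hannan \cite{Ha},
\begin{equation}\label{Hannan}
\sum_{l\ge0}\|f_l\|_2<\infty .
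\end{equation}
Other sufficient conditions were found in \cite{CM,DMP}. Some condition is necessary, since partial sums of stationary processes need not satisfy the central limit theorem (CLT). For an arbitrary $f$, orthogonality gives only
\begin{equation}\label{Bessel}
\sum_{l\ge0}\|f_l\|_2^2\le\|f\|_2^2 .
\end{equation}
We show that \eqref{Bessel} is enough when the frequency $0$ is replaced by a typical frequency.

\medskip

Let $\lambda$ be the normalized Lebesgue measure on $\T=\mathbb R/2\pi\mathbb Z$. For $t\in\T$, define
$$
S_n(t)=S_n(f,t)=\sum_{k=1}^ne^{ikt}U^kf,\qquad \bar S_n(t)=S_n(t)-\E_0(S_n(t)).
$$
Let $Z_N(t)$ and $\bar Z_N(t)$ be the polygonal lines in $C([0,1],\mathbb C)$ whose values at $n/N$ are $S_n(t)/\sqrt N$ and $\bar S_n(t)/\sqrt N$. Let $B$ be a complex Brownian motion with $\E|B_1|^2=1$.

Put $d_r(t)=\sum_{l=0}^re^{ilt}f_l$. By \eqref{Bessel}, Fubini's theorem and the Carleson--Hunt theorem \cite{Hu}, for almost every $t$,
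\begin{equation}\label{dt}
\sup_r|d_r(t)|\in L^2(\mu)\quad\text{and}\quad d(t):=\lim_rd_r(t)\ \text{ exists $\mu$-a.s.}
\end{equation}
For such $t$ we set
$$
\sigma(t)=\|d(t)\|_2,\qquad M_n(t)=\sum_{k=1}^ne^{ikt}U^kd(t).
$$
The sequence $(M_n(t))_n$ is a martingale. We call $f$ \emph{regular} if $\E_{-\infty}f=0$. In that case $\sigma^2$ is the spectral density of $(U^kf)$ with respect to $\lambda$.

\medskip

Peligrad and Wu \cite{PW} proved that, for regular $f$, the sums $S_n(t)$ satisfy the CLT for almost every $t$. They obtained the WIP when the frequency is random, that is, under $\mu\otimes\lambda$. Barrera and Peligrad \cite{BP} proved the quenched CLT for $\bar S_n(t)$ at almost every $t$. Barrera \cite{B18} proved the quenched WIP for a random frequency. For a fixed frequency he obtained it under conditions of Hannan or Maxwell--Woodroofe type. Cuny, Merlev\`ede and Peligrad \cite{CMP} proved the law of the iterated logarithm (LIL) at almost every frequency, under logarithmic rates of dependence.

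To our knowledge it has remained open whether the WIP (quenched or not) and the LIL hold at almost every fixed frequency without a rate of dependence. The answer is positive for $\bar S_n(t)$ and negative for $S_n(t)$.

\begin{theo}\label{main}
Let $f\in L^2(\mu)$ be $\F_0$-measurable. For $\lambda$-almost every $t$ we have, for all $q\in[1,2)$,
\begin{equation}\label{approx}
\E_0\Big(\max_{1\le n\le N}|\bar S_n(t)-M_n(t)|^q\Big)=o(N^{q/2})\qquad\mu\text{-a.s.},
\end{equation}
and
\begin{equation}\label{asapprox}
\bar S_n(t)-M_n(t)=o\big(\sqrt{n\log\log n}\,\big)\qquad\mu\text{-a.s.}
\end{equation}
Consequently, for $\lambda$-almost every $t$, the following holds for $\mu$-almost every $x$: the law of $\bar Z_N(t)$ under $\mu_x$ converges weakly to the law of $\sigma(t)B$, and
\begin{equation}\label{LIL}
\limsup_{n\to\infty}\frac{|\bar S_n(t)|(x)}{\sqrt{n\log\log n}}=\sigma(t).
\end{equation}
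\end{theo}

The behaviour of $S_n(t)$ thus depends only on the size of $\E_0(S_n(t))$. We measure it through the condition
\begin{equation}\label{weight}
f\text{ is regular and }\ \sum_{l\ge16}w(l)\,\|f_l\|_2^2<\infty .
\end{equation}

\begin{cor}\label{cor}
Assume \eqref{weight}. For $\lambda$-almost every $t$:
\begin{enumerate}
\item[(a)] if $w(l)=(\log\log l)^2$, then $Z_N(t)$ converges in law to $\sigma(t)B$ under $\mu$;
\item[(b)] if $w(l)=\log l/\log\log l$, then \eqref{LIL} holds $\mu$-a.s.\ for $S_n(t)$;
\item[(c)] if $w(l)=\log l$, then $Z_N(t)$ converges in law to $\sigma(t)B$ under $\mu_x$, for $\mu$-almost every $x$.
\end{enumerate}
\end{cor}

In \cite{CMP} the LIL is obtained for $w(l)=(\log l)^2$, and for the weight of (b) under an additional moment assumption. The CLT contained in (c) is in \cite{BP}. Barrera \cite{B15} showed that the centering cannot be omitted from quenched statements. The next theorem shows that it is needed under $\mu$ as well. It also shows that the weight in (a) is exact, and that the weight in (b) is exact up to a factor $\log\log l$.

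\begin{theo}\label{counter}
Let $w\ge1$ be nondecreasing.
\begin{enumerate}
\item[(a)] If $w(l)=o((\log\log l)^2)$, there are a mixing system and a function $f$ satisfying \eqref{weight} such that, for almost every $t$, the sequence $N^{-1/2}\max_{n\le N}|S_n(t)|$ is not tight under $\mu$.
\item[(b)] If $w(l)=o(\log l/(\log\log l)^2)$, there are a mixing system and a function $f$ satisfying \eqref{weight} such that, for every $t$,
$$\limsup_{n\to\infty}\frac{|S_n(t)|}{\sqrt{n\log\log n}}=\infty\qquad\mu\text{-a.s.}$$
\end{enumerate}
\end{theo}

Theorem \ref{main} says nothing about a prescribed frequency. Under \eqref{Hannan} and for $t=0$, \cite{CV} gives \eqref{approx} with $q=2$. We do not know whether $q=2$ is allowed in Theorem \ref{main}.

\section{Proof of the results}

Let $\nu=\mu\otimes\lambda$. On functions of $(x,t)$, the operators $U$, $\E_n$, $P_n$ act in $x$. The following operators act in $t$:
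\begin{itemize}
\item $\Pi_n$ is the Fourier projection on the indices $k\le n$, and $\Car F=\sup_{n\ge0}|\Pi_nF|$;
\item $\Delta_j$ is the Fourier projection on $\Lambda_j$, where $\Lambda_0=\{0\}$ and $\Lambda_j=[2^{j-1},2^j)$ for $j\ge1$.
\end{itemize}
The letters $c$ and $C$ denote positive constants which may change from line to line.

Since $P_kU^{k+l}f=U^kf_l$, we have, as in \cite{CV,BP},
\begin{equation}\label{sum}
\bar S_n(t)=\sum_{k=1}^ne^{ikt}U^kd_{n-k}(t).
\end{equation}
Put $\delta_j=\sum_{l\in\Lambda_j}e^{ilt}f_l$ and $d^{(L)}=\sum_{j\le L}\delta_j=d_{2^L-1}$. For $1\le n\le2^L$, \eqref{sum} reads $\bar S_n=M_n^{(L)}-R_{L,n}$, where
\begin{equation}\label{rem}
M_n^{(L)}=\sum_{k=1}^ne^{ikt}U^kd^{(L)},\qquad
R_{L,n}=\sum_{k=1}^n(I-\Pi_n)\big(e^{ikt}U^kd^{(L)}\big).
\end{equation}
Write $R_L^*=\max_{1\le n\le2^L}|R_{L,n}|$. The main step is the following maximal inequality.

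\begin{prop}\label{maxineq}
For $1<q<2$,
$$
\Big\|\sup_{L\ge0}2^{-L/2}R_L^*\Big\|_{L^q(\nu)}\le C_q\Big(\sum_{l\ge0}\|f_l\|_2^2\Big)^{1/2}.
$$
\end{prop}

The Carleson--Hunt theorem, used as in \cite{PW,BP}, bounds each $2^{-L/2}R_L^*$ separately. The difficulty is the supremum over $L$. Under \eqref{Hannan} one can treat the lags $l$ one at a time and use the triangle inequality. We shall instead group the lags by a stopping rule of Calder\'on--Zygmund type, which depends on both $x$ and $t$. The groups contribute a geometric series.

\medskip

We need four known vector-valued inequalities. Fix $1<q<\infty$. For a countable family $(F_\alpha)$ of functions on $X\times\T$, write
$$
\tn{F_\alpha}=\Big\|\Big(\sum_\alpha|F_\alpha|^4\Big)^{1/4}\Big\|_{L^q(\nu)} .
$$
With $C$ depending only on $q$, and finite sums over $k$ and $j$,
\begin{align}
\tn{\Car F_\alpha}&\le C\,\tn{F_\alpha},\label{I1}\\
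\tn{\sup_n|\E_nF_\alpha|}&\le C\,\tn{F_\alpha},\label{I2}\\
\tn{\sum_kP_kg_{\alpha,k}}&\le C\,\tn{\Big(\sum_k|g_{\alpha,k}|^2\Big)^{1/2}},\label{I3}\\
\tn{\Big(\sum_k\Big|\sum_j\Delta_jg_{\alpha,k,j}\Big|^2\Big)^{1/2}}&\le C\,\tn{\Big(\sum_{k,j}|g_{\alpha,k,j}|^2\Big)^{1/2}}.\label{I4}
\end{align}
Each is an inequality in one of the two variables, integrated in the other. Inequality \eqref{I1} is the $\ell^4$-valued Carleson--Hunt theorem \cite{R}; it also follows from \cite{HY} by extrapolation. Inequality \eqref{I2} is the Fefferman--Stein form of Doob's inequality \cite[Chapter 3]{HNVW}. Inequality \eqref{I3} is the dual of Burkholder's square function inequality in the UMD lattice $\ell^{4/3}$. Inequality \eqref{I4} is the dual of the Littlewood--Paley inequality in the UMD lattice $\ell^{4/3}(\ell^2)$. For these two see \cite{Bo,R,HNVW}. Note that the functions $g_{\alpha,k}$ in \eqref{I3} need not be adapted.

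\medskip

\noindent{\bf Proof of Proposition \ref{maxineq}.}
We may assume that $\sum_l\|f_l\|_2^2=1$. Let $u=\sum_j|\delta_j|^2$, so that $\int u\,d\nu=1$.

\smallskip

\emph{Step 1: the stopping rule.} Put
$$
u^*=\sup_{\ell\ge0}\,2^{-\ell}\sum_{|i|\le2^\ell}U^iu ,
$$
and let $H$ be the smallest $h\in\{1,2,4,\dots\}$ with $h\ge2u^*$. By the maximal ergodic theorem for $\theta$ and $\theta^{-1}$, $H$ is finite $\nu$-a.e.\ and
\begin{equation}\label{tailH}
\nu(H=h)\le C/h .
\end{equation}
For $h\in\{1,2,4,\dots\}$ define, with $\min\emptyset=\infty$,
$$
\tau_h=\min\Big\{\ell\ge0:\ \sum_{|i|\le2^{\ell'}}U^iu\le h2^{\ell'}\text{ for all }\ell'\ge\ell\Big\}.
$$
For $k\ge1$ let $T_k$ be the function equal to $U^k\tau_h$ on $\{H=h\}$.

If $k\le2^L$ and $\ell'\ge L$, the window $\{i:|i-k|\le2^{\ell'}\}$ is contained in $\{i:|i|\le2^{\ell'+1}\}$. The sum of $U^iu$ over it is therefore at most $2^{\ell'+1}u^*\le H2^{\ell'}$. Hence
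\begin{equation}\label{TL}
T_k\le L\qquad\text{for }1\le k\le2^L .
\end{equation}

\smallskip

\emph{Step 2: the decomposition.} For $k\ge1$ and $j,\ell\ge0$ set
$$
g^\ell_{k,j}=(U^k\delta_j)\,\one_{\{\max(j,T_k)=\ell\}},\qquad
G^\ell_k=e^{ikt}P_k\sum_{j\le\ell}\Delta_jg^\ell_{k,j}.
$$
Multiplication by the indicator destroys both the martingale property and the localization of the Fourier coefficients. The two projections restore them: $P_kG_k^\ell=G_k^\ell$, and $G_k^\ell$ is a trigonometric polynomial in $t$ with indices in $[k,k+2^\ell)$.

We have $g^\ell_{k,j}=0$ for $j>\ell$. By \eqref{TL}, $\sum_{\ell\le L}g^\ell_{k,j}=U^k\delta_j$ whenever $k\le2^L$ and $j\le L$. Since $P_k\Delta_jU^k\delta_j=U^k\delta_j$, we get
$$
\sum_{\ell\le L}G_k^\ell=e^{ikt}U^kd^{(L)}\qquad(1\le k\le2^L).
$$
Thus \eqref{rem} gives
$$
R_{L,n}=\sum_{\ell\le L}R^\ell_n,\qquad\text{where}\quad R_n^\ell=\sum_{k=1}^n(I-\Pi_n)G_k^\ell .
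$$

For a dyadic interval of integers $J=(a2^\ell,(a+1)2^\ell]$, $a\ge0$, put
$$
F_J=\sum_{k\in J}G_k^\ell,\qquad V_J=\sum_{k\in J}\sum_{j\le\ell}|g_{k,j}^\ell|^2 .
$$
Let $J^-$ be the preceding interval of the same length, with $F_{J^-}=0$ if $a=0$. Take $n\in J$. Then $(I-\Pi_n)G_k^\ell=0$ for $k$ to the left of $J^-$. For $k>n$ we have $\Pi_nG_k^\ell=0$ and $\E_nG_k^\ell=0$. It follows that
\begin{equation}\label{local}
R_n^\ell=(I-\Pi_n)F_{J^-}+\E_nF_J-\Pi_nF_J .
\end{equation}

Fix $s\ge0$. Let $\alpha=(L,J)$ run over the pairs such that $L\ge s$ and $J\subset(0,2^L]$ is a dyadic interval of length $2^{L-s}$. Define
$$
\rho_s=\sup_{L\ge s}\,2^{-L/2}\max_{n\le2^L}|R_n^{L-s}|,\qquad\text{so that}\quad \sup_L2^{-L/2}R_L^*\le\sum_{s\ge0}\rho_s .
$$
By \eqref{local},
$$
\rho_s\le3\sup_\alpha2^{-L/2}\Car F_J+\sup_\alpha2^{-L/2}\sup_n|\E_nF_J| .
$$
We bound the suprema over $\alpha$ by $\ell^4$ norms. We apply \eqref{I1} and \eqref{I2}, then \eqref{I3}, and then \eqref{I4}. The factors $e^{ikt}$ disappear after the use of \eqref{I3}. This yields
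\begin{equation}\label{rhos}
\|\rho_s\|_{L^q(\nu)}\le C\,\tn{2^{-L/2}F_J}\le C\Big\|\Big(\sum_\alpha2^{-2L}V_J^2\Big)^{1/4}\Big\|_{L^q(\nu)} .
\end{equation}

\smallskip

\emph{Step 3: the geometric gain.} Let $|J|=2^\ell$. At a point where $V_J\ne0$, some $k\in J$ has $T_k\le\ell$. As $J$ lies within distance $2^\ell$ of $k$, the definition of $T_k$ gives
$$
V_J\le\sum_{i\in J}U^iu\le H2^\ell .
$$
Taking $\ell=L-s$, we obtain on $\{H=h\}$
$$
\sum_\alpha2^{-2L}V_J^2\le h2^{-s}\sum_\alpha2^{-L}V_J=h2^{-s}\,Y_{s,h},
$$
where
$$
Y_{s,h}=\sum_{L\ge s}2^{-L}\sum_{k=1}^{2^L}U^k\Big(\sum_j|\delta_j|^2\,\one_{\{\max(j,\tau_h)=L-s\}}\Big).
$$
For fixed $j$ and $h$, the sets $\{\max(j,\tau_h)=L-s\}$, $L\ge s$, are disjoint. By stationarity, $\int Y_{s,h}\,d\nu\le\int u\,d\nu=1$. Now \eqref{rhos}, H\"older's inequality and \eqref{tailH} give
\begin{align*}
\|\rho_s\|_{L^q(\nu)}^q&\le C2^{-sq/4}\sum_hh^{q/4}\int_{\{H=h\}}Y_{s,h}^{q/4}\,d\nu\\
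&\le C2^{-sq/4}\sum_hh^{q/4}\,\nu(H=h)^{1-q/4}\le C2^{-sq/4}\sum_hh^{q/2-1}.
\end{align*}
The last sum runs over powers of $2$, and it converges because $q<2$. Hence $\|\rho_s\|_{L^q(\nu)}\le C2^{-s/4}$, and we conclude by summing over $s$. \hfill$\square$

\bigskip

\noindent{\bf Proof of Theorem \ref{main}.}
\emph{The remainder.} We first show that
\begin{equation}\label{Rzero}
2^{-L/2}R_L^*\longrightarrow0\qquad\nu\text{-a.e.}
\end{equation}
The map $f\mapsto R_{L,n}$ is linear. Write $f=(f-\E_{-r}f)+\E_{-r}f$. The first function retains the $f_l$ with $l<r$, and the second those with $l\ge r$. For the first function,
$$
R_L^*\le r\max_{k\le2^L}U^k\sum_{l<r}|f_l|,
$$
which is $o(2^{L/2})$ almost surely, since $\sum_{l<r}|f_l|\in L^2(\mu)$. We apply Proposition \ref{maxineq} to the second function and find
$$
\Big\|\limsup_L2^{-L/2}R_L^*\Big\|_{L^q(\nu)}\le C_q\Big(\sum_{l\ge r}\|f_l\|_2^2\Big)^{1/2}.
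$$
Letting $r\to\infty$ proves \eqref{Rzero}.

From now on we fix $t$ such that \eqref{dt} holds, \eqref{Rzero} holds $\mu$-a.s., and $\sup_L2^{-L/2}R_L^*\in L^q(\mu)$ for every $q<2$. We also require that no $e^{ikt}$, $k\ne0$, is an eigenvalue of $U$, which excludes countably many $t$. Almost every $t$ has these properties. By conditional dominated convergence,
\begin{equation}\label{Rcond}
\E_0\big((R_L^*)^q\big)=o(2^{Lq/2})\qquad\mu\text{-a.s.}
\end{equation}

\smallskip

\emph{Proof of \eqref{approx}.} Let $y_L=d-d^{(L)}$ and $z_r=\sup_{L\ge r}|y_L|$. Then $P_0y_L=y_L$, and $\|z_r\|_2\to0$ by \eqref{dt}. As in \cite{CV}, we use the Markov operator $Q=\E_0U$. For $L\ge r$, the conditional Doob inequality gives
$$
2^{-L}\,\E_0\Big(\max_{n\le2^L}|M_n-M_n^{(L)}|^2\Big)\le4\cdot2^{-L}\sum_{k=1}^{2^L}Q^k(z_r^2).
$$
By Hopf's ergodic theorem \cite{K} and the ergodicity of $\theta$, the right side converges almost surely to $4\|z_r\|_2^2$. Since $r$ is arbitrary, the left side tends to $0$ almost surely. Together with \eqref{Rcond}, used for $2^{L-1}<N\le2^L$, this proves \eqref{approx}.

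\smallskip

\emph{Proof of \eqref{asapprox}.} By \eqref{Rzero}, it suffices to show that
$$
\max_{n\le2^L}|M_n-M_n^{(L)}|=o(b_L)\quad\text{a.s.},\qquad\text{where } b_L=\sqrt{2^L\log L}.
$$
We truncate as in \cite{dA}. Given $\varepsilon>0$, choose $r\ge2$ with $\|z_r\|_2<\varepsilon$. For $L\ge r$ put $c_L=\varepsilon2^L/b_L$, and write $y_L=y_L'+y_L''$ with
$$
y_L'=P_0(y_L\one_{\{z_r\le c_L\}}),\qquad y_L''=P_0(y_L\one_{\{z_r>c_L\}}).
$$
Since $c_L$ grows geometrically,
$$
\sum_{L\ge r}\frac1{b_L}\sum_{k\le2^L}\E|U^ky_L''|\le\frac2\varepsilon\sum_{L\ge r}c_L\,\E(z_r\one_{\{z_r>c_L\}})<\infty .
$$
So the contribution of $y_L''$ is $o(b_L)$ almost surely.

The martingale $\sum_{k\le n}e^{ikt}U^ky_L'$ has increments bounded by $2c_L$. Its predictable variance at time $2^L$ is at most $v_L=\sum_{k\le2^L}U^k\E_{-1}(z_r^2)$. By Birkhoff's theorem, almost surely $v_L\le\varepsilon^22^L$ for all large $L$. Freedman's inequality \cite{F} shows that the probability that $v_L\le\varepsilon^22^L$ and that the real part exceeds $6\varepsilon b_L$ in modulus by time $2^L$ is at most
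$$
2\exp\Big(-\frac{36\varepsilon^2b_L^2}{2(\varepsilon^22^L+4\varepsilon c_Lb_L)}\Big)=2L^{-18/5}.
$$
The same holds for the imaginary part. By the Borel--Cantelli lemma, the contribution of $y_L'$ is eventually at most $12\varepsilon b_L$. This proves \eqref{asapprox}.

\smallskip

\emph{The limit theorems.} It remains to recall why they hold for $M_n$ (see \cite{B18,CMP}). By the choice of $t$, the map $(x,\phi)\mapsto(\theta x,\phi+t)$ is ergodic on $X\times\T$. Birkhoff's theorem gives, almost surely,
$$
\frac1n\sum_{k\le n}U^k\E_{-1}|d|^2\to\sigma(t)^2,\qquad
\frac1n\sum_{k\le n}e^{2ikt}U^k\E_{-1}(d^2)\to0 .
$$
Applied to $\E_{-1}(|d|^2\one_{\{|d|>A\}})$, $A\in\mathbb N$, it also gives the conditional Lindeberg condition almost surely. For almost every $x$, these statements hold $\mu_x$-a.s., and $(M_n)$ is a martingale under $\mu_x$ with the same conditional covariances. The functional CLT for martingales \cite{HH} and \eqref{approx} give the quenched WIP.

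On $X\times\T$, the martingale $\operatorname{Re}(e^{i\phi}M_n)$ has stationary ergodic increments of variance $\sigma(t)^2/2$. By Stout's LIL \cite{St}, for almost every $x$,
$$
\limsup_n\frac{\operatorname{Re}(e^{i\phi}M_n)}{\sqrt{n\log\log n}}=\sigma(t)
$$
for a dense set of $\phi$. So \eqref{LIL} holds for $M_n$, and by \eqref{asapprox} for $\bar S_n$. \hfill$\square$

\bigskip

For Corollary \ref{cor}(a) we need an exponential estimate. Its proof uses the classical sharp function bound for Carleson's operator (see \cite{RRT}). We denote by $\HL$ the Hardy--Littlewood maximal operator on $\T$.

\begin{lem}\label{JN}
Let $\psi\in L^2(\mu)$ be $\F_0$-measurable and regular, with spectral density $\varrho$. For all $N\ge1$ and $a,\gamma>0$,
$$
\lambda\Big\{t:\ \Big\|\max_{n\le N}|S_n(\psi,t)|\Big\|_2>\gamma a\sqrt N,\ \ \HL\varrho(t)\le a^2\Big\}\le Ce^{-c\gamma},
$$
where $c$ and $C$ are absolute constants.
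\end{lem}

\noindent{\bf Proof.}
Let $F(t)=N^{-1/2}S_N(\psi,t)$. The function $\|F(t)\|_2^2$ is a Fej\'er mean of $\varrho$, so $\HL(\|F\|_2^2)\le C\HL\varrho$. For $G\in L^2(\nu)$ put
$$
TG(t)=\Big\|\max_{0\le n\le N}\big|(I-\Pi_0)(e^{-in\cdot}G)(t)\big|\Big\|_{L^2(\mu)} .
$$
The operator $T$ is sublinear. It is bounded from $L^2(\nu)$ to $L^2(\lambda)$, uniformly in $N$, by the Carleson--Hunt theorem. Moreover,
$$
N^{-1/2}\Big\|\max_{n\le N}|S_n(\psi,t)|\Big\|_2\le2\,TF(t).
$$

Let $A$ be an arc containing a point $t_0$ with $\HL\varrho(t_0)\le a^2$. By the $L^2$ bound, the mean of $T(F\one_{3A})$ on $A$ is at most $Ca$. Off the diagonal, $I-\Pi_0$ is the convolution with $\kappa(y)=(e^{-iy}-1)^{-1}$, and $|\kappa'(y)|\le C|y|^{-2}$. By Minkowski's inequality, the oscillation of $T(F\one_{\T\setminus3A})$ on $A$ is at most $C\HL(\|F\|_2)(t_0)\le Ca$. Therefore $TF$ has mean oscillation at most $Ca$ on every arc meeting $E=\{\HL\varrho\le a^2\}$. If $E\ne\emptyset$, we also have $\int TF\,d\lambda\le Ca$.

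Replace $TF$ by its mean on each maximal dyadic arc disjoint from $E$. The new function equals $TF$ on $E$, has the same integral, and has dyadic BMO norm at most $Ca$. The John--Nirenberg inequality finishes the proof. \hfill$\square$

\bigskip

\noindent{\bf Proof of Corollary \ref{cor}.}
As $f$ is regular, $\|\E_0U^kf\|_2^2=\|\E_{-k}f\|_2^2=\sum_{l\ge k}\|f_l\|_2^2$. The Carleson--Hunt theorem gives
$$
\int\max_{n\le2^L}|\E_0S_n|^2\,d\nu\le C\sum_{k\le2^L}\|\E_0U^kf\|_2^2=C\sum_l\min(l,2^L)\|f_l\|_2^2 .
$$
For $l\ge16$,
$$
\sum_{L\ge2}\frac{\min(l,2^L)}{2^L}\le C\log l,\qquad
\sum_{L\ge2}\frac{\min(l,2^L)}{2^L\log L}\le\frac{C\log l}{\log\log l}.
$$
Hence, $\nu$-a.e., $\max_{n\le2^L}|\E_0S_n|^2$ is $o(2^L)$ in case (c) and $o(2^L\log L)$ in case (b). Both cases now follow from Theorem \ref{main}.

For (a), put $L_j=2^{2^j}$, $r_j=2^{L_j/4}$ and $\psi_j=\E_{-r_j}f$ for $j\ge1$. Since $\log\log r_j\sim2^j\log2$, the assumption gives $\sum_j4^j\|\psi_j\|_2^2<\infty$. Fix $\varepsilon>0$. Let $E_j$ be the set of $t$ such that
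$$
\Big\|\max_{n\le2^L}|S_n(\psi_j,t)|\Big\|_2>\varepsilon2^{L/2}\quad\text{for some }1\le L\le L_{j+1}.
$$
We apply Lemma \ref{JN} with $\gamma=K2^j$ and $a=\varepsilon/\gamma$, together with the weak type inequality for $\HL$. We get
$$
\lambda(E_j)\le CK^2\varepsilon^{-2}4^j\|\psi_j\|_2^2+CL_{j+1}e^{-cK2^j}.
$$
This is summable when the constant $K$ is large. So almost every $t$ lies in finitely many $E_j$.

Now $\E_0U^k(f-\psi_j)=0$ for $k\ge r_j$. Hence, for $t\notin E_j$ and $L_j\le L\le L_{j+1}$,
$$
\Big\|\max_{n\le2^L}|\E_0S_n(f,t)|\Big\|_2\le\varepsilon2^{L/2}+r_j\|f\|_2\le\varepsilon2^{L/2}+2^{L/4}\|f\|_2 .
$$
Thus $\|\max_{n\le N}|\E_0S_n(t)|\|_2=o(\sqrt N)$ for almost every $t$. Integrating the quenched WIP of Theorem \ref{main} with respect to $\mu$ gives (a). \hfill$\square$

\section{Markov chains and counterexamples}

Let $(W_n)_{n\in\mathbb Z}$ be a stationary ergodic Markov chain on a Polish space, with transition operator $Q$ and invariant law $\pi$. Let $g\in L^2(\pi)$. Theorem \ref{main} applies to $f=g(W_0)$, with $\F_0=\sigma(W_n,\,n\le0)$. It says that for almost every $t$ and $\pi$-almost every $y$, the sums
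$$
\sum_{k=1}^ne^{ikt}\big(g(W_k)-Q^kg(y)\big)
$$
satisfy the WIP and the LIL for the chain started at $y$. Neither reversibility nor any form of mixing is required.

We now construct the examples of Theorem \ref{counter} as functionals of Markov chains. We use digital products, in the spirit of the Rudin--Shapiro sequence, so that the same variance can produce large sums on many different scales.

\medskip

Call a word $a=(a_0,\dots,a_{m-1})$ of vectors in a finite-dimensional real Euclidean space \emph{flat} if
$$
|a_y|=1\ \text{ for all }y,\qquad\Big|\sum_{y<m}e^{iyt}a_y\Big|^2=m\ \text{ for all }t,
$$
where the second norm is taken in the complexified space. Given a flat word and $K\ge1$, put $N=m^K$ and
$$
v_k=a_{y_0}\otimes\dots\otimes a_{y_{K-1}}\qquad\text{for }k=\sum_{i<K}y_im^i,\quad0\le y_i<m .
$$
Let $I$ be an interval of integers obtained by prescribing the digits $y_i$ with $i>j$, letting $y_j$ range over an interval $A$, and leaving the lower digits free. The sum over $I$ is a tensor product, and flatness gives
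\begin{equation}\label{tensor}
\Big|\sum_{k\in I}e^{ikt}v_k\Big|^2=m^j\Big|\sum_{y\in A}e^{iym^jt}a_y\Big|^2 .
\end{equation}

We associate with $(a,K)$ a Markov chain whose state is a counter $k\in\{0,\dots,N\}$ and a vector $\xi$ in the tensor product space. At each step the counter increases by one and $\xi$ is kept, unless the chain restarts. It restarts with probability $1/2$ from $k=N-1$, and with probability $1$ from $k=N$. At a restart it moves to $(0,\xi')$, where $\xi'$ is a new standard Gaussian vector.

The return times $N$ and $N+1$ are coprime, so the stationary chain is mixing. Each counter value $k<N$ has stationary probability $1/(N+\frac12)$. Put $g(k,\xi)=\langle v_k,\xi\rangle$, with $v_N=0$. Then $\|g\|_2\le1$ and $Q^Ng=0$.

Take independent stationary chains $W^{(r)}$, $r\ge1$, of this kind, with parameters $m_r,K_r,N_r$ and functions $g_r$. Their product is a mixing Markov chain. Choose $\beta_r>0$ with
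\begin{equation}\label{beta}
\beta_r^2\,w(N_r)\le2^{-r},\qquad\text{and set}\quad f=\sum_r\beta_r\,g_r(W_0^{(r)}).
\end{equation}
The summands are independent and centered, and the $r$-th one contributes to $f_l$ only for $l<N_r$. So $f$ is regular and $\sum_{l\ge16}w(l)\|f_l\|_2^2\le\sum_r\beta_r^2w(N_r)<\infty$. That is, \eqref{weight} holds.

Conditionally on all the counters, the process $(U^nf)$ is centered Gaussian, and the chains contribute independently. Suppose that the counter of $W^{(r)}$ runs through an interval $I\subset[0,N_r)$ at consecutive times within $[1,n]$. The corresponding increment $D$ of the sums $S_{n'}(t)$, $n'\le n$, has conditional second moment at least $\beta_r^2|\sum_{k\in I}e^{ikt}v_k|^2$. One of the two real coordinates of $D$ carries at least half of this moment, and $|D|\le2\max_{n'\le n}|S_{n'}(t)|$. Hence, for $\eta>0$, with conditional probability at least $1-2\eta$,
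\begin{equation}\label{gauss}
\max_{n'\le n}|S_{n'}(t)|\ge\frac{\eta\beta_r}2\Big|\sum_{k\in I}e^{ikt}v_k\Big| .
\end{equation}

\medskip

\noindent{\bf Proof of Theorem \ref{counter}(a).}
Let $b\ge2$ be an integer and $m=8b^2$. Consider the polynomial of Fej\'er type
$$
p(t)=\sum_yp_ye^{iyt}=\frac18\sum_{l=b}^{b^2}\frac{e^{i(b^2+l)t}-e^{i(b^2-l)t}}l .
$$
The partial sums of $\sum_l\sin(lt)/l$ are bounded by $2$, so $|p|\le1$. Also $|p_y|\le1/(8b)$. By the Fej\'er--Riesz theorem, there is a polynomial $\tilde p(t)=\sum_{y=0}^{2b^2}\tilde p_ye^{iyt}$ with real coefficients such that $|p|^2+|\tilde p|^2=1$.

Let $e$, $e_s$ $(0\le s<4b^2)$ and $e'_y$ $(0\le y<m)$ be orthonormal vectors, and put
$$
a_y=\sqrt2\,b\,p_y\,e+\frac1{\sqrt2}\sum_{s<4b^2}\tilde p_{y-s}\,e_s+c_y\,e'_y\qquad(0\le y<m).
$$
The first two terms have total squared norm at most $\frac1{32}+\frac12$. So we can choose $c_y\ge0$ with $|a_y|=1$. All the shifted copies of $\tilde p$ fit in $[0,m)$, and therefore
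$$
\Big|\sum_ye^{iyt}a_y\Big|^2=2b^2\big(|p(t)|^2+|\tilde p(t)|^2\big)+\sum_yc_y^2 .
$$
This is constant in $t$, and the constant is $m$ by Parseval's identity. Thus $a$ is flat.

If $0\le t<2\pi/m$, then $lt\le\pi/4$ for $l\le b^2$. Looking at the coordinate along $e$, we find
\begin{equation}\label{half}
\Big|\sum_{y\le b^2}e^{iyt}a_y\Big|\ge\frac{\sqrt2\,b}8\sum_{l=b}^{b^2}\frac{\cos lt}l\ge c\sqrt m\,\log m .
\end{equation}

Take $K=m^2$. Then $\log\log N\le3\log m$, so $w(N)=o((\log m)^2)$. Choose a strictly increasing sequence $m_r=8b_r^2$ with $w(N_r)\le8^{-r}(\log m_r)^2$, and put $\beta_r=2^r/\log m_r$. Then \eqref{beta} holds.

The digits of $t/2\pi$ in base $m$ are independent and uniform under $\lambda$. So, outside a set of measure $(1-1/m)^{m^2-2}$, there is $j\le K-3$ such that $m^jt\in[0,2\pi/m)$ modulo $2\pi$. By the Borel--Cantelli lemma, almost every $t$ admits such an index $j$ for $m=m_r$, for all large $r$.

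Fix such $t$, $r$ and $j$, and let $n=2m^{j+1}\le2N/m^2$. With probability at least $1/2$, the counter of $W^{(r)}$ takes $n$ consecutive values in $[0,N)$ at the times $1,\dots,n$. These values contain an interval $I$ as in \eqref{tensor}, with $A=\{0,\dots,b^2\}$. By \eqref{tensor}, \eqref{half} and \eqref{gauss} with $\eta=1/4$,
$$
\mu\Big(\max_{n'\le n}|S_{n'}(t)|\ge c\,2^r\sqrt n\Big)\ge\frac14 .
$$
As $r$ is arbitrarily large, the normalized maxima are not tight. \hfill$\square$

\bigskip

\noindent{\bf Proof of Theorem \ref{counter}(b).}
Let $b\ge2$ and $m=b^2$, and let $e_0,\dots,e_{b-1}$ be orthonormal. For $y=y'+bz$ with $0\le y',z<b$, put
$$
a_y=\big(\cos(2\pi y'z/b),\ \sin(2\pi y'z/b)\big)\otimes e_z .
$$
Let $A_z=\{bz,\dots,bz+b-1\}$ and $D_b(t)=\sum_{y'<b}e^{iy't}$. Then
$$
\Big|\sum_{y\in A_z}e^{iyt}a_y\Big|^2=\frac12\Big(|D_b(t+2\pi z/b)|^2+|D_b(t-2\pi z/b)|^2\Big).
$$
The vectors obtained for different $z$ are orthogonal, and their squared norms add up to $b^2$. So $a$ is flat. For every $t$ there is $z(t)$ such that $t+2\pi z(t)/b$ is within $\pi/b$ of $2\pi\mathbb Z$. For $z=z(t)$, the displayed quantity is at least $2b^2/\pi^2\ge b^2/5$.

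For the $r$-th chain take $K=rb+1$. For fixed $r$ and $b\to\infty$, we have $\log N\sim2rb\log b$ and $\log\log N\sim\log b$. Hence $w(N)=o(b/\log b)$. Choose a strictly increasing sequence $b=b_r$ such that
$$
w(N_r)\le16^{-r}\,b/\log b,\qquad\log\log N_r\le2\log b,
$$
and put $\beta_r^2=8^r(\log b)/b$. Then \eqref{beta} holds.

Fix $t$ and $r$, and let $k$ be the counter of $W^{(r)}$ at time $1$. Given $k<N$, its digits $y_j=y_j'+bz_j$ are independent and uniform. So, with probability at least $1-e^{-r}-2/m$, we have $k<(m-1)m^{K-1}$ and there is $j\le K-2$ with
$$
z_j+1\equiv z(m^jt)\pmod b .
$$
On this event take the smallest such $j$. Cut $[0,N)$ into consecutive intervals of length $bm^j$, and let $I$ be the one that follows the interval containing $k$. It is of the form considered in \eqref{tensor}, with $A=A_{z(m^jt)}$. The counter runs through it by time $n=2bm^j\le N$. By \eqref{tensor},
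$$
\Big|\sum_{k'\in I}e^{ik't}v_{k'}\Big|^2\ge\frac{m^jb^2}5=\frac{bn}{10}.
$$
The interval $I$ is determined by the counters, so we may apply \eqref{gauss} with $\eta=2^{-r}$. With probability at least $1-e^{-r}-2/m_r-2^{1-r}$, some $1\le n'\le n\le N_r$ satisfies
$$
|S_{n'}(t)|^2\ge\frac{2^r\,n\log b}{40}\ge\frac{2^r}{80}\,n'\log\log N_r .
$$
These probabilities tend to $1$. Almost surely, the last inequality therefore holds for infinitely many $r$, and the corresponding $n'$ tend to infinity. This proves (b). \hfill$\square$

\end{document}
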